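\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}
\begin{center}
{\LARGE Curvature Estimates for $k$-Convex Hypersurfaces\\[3pt]
via the Mean Curvature\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{7pt}
\begin{center}\textbf{Abstract}\end{center}
\begingroup
\small
\setlength{\parindent}{0pt}
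\setlength{\parskip}{5pt}
Yan and Yang recently bounded the curvature of closed, strictly star-shaped,
$k$-convex solutions of $\sigma_k(\la)=f(X,\nu)>0$ in $\R^{n+1}$ when $n<2k$.
We give a short elementary proof of this bound.

The maximum principle is applied to the mean curvature instead of the largest
principal curvature. The third-order terms are then nonnegative on the whole
G\aa rding cone. This follows, with no division into cases, from one identity
for $\sigma_1$ and the Cauchy--Schwarz inequality. An appendix extends the
argument to $n=2k$.
\par\endgroup

\section*{Introduction}
We consider hypersurfaces $M\subset\R^{n+1}$ that solve the prescribed
curvature equation
\[
 \sigma_k(\la(X))=f(X,\nu(X)),\qquad X\in M,
 \tag{0.1}\label{eq:main}
\]
where $\nu$ is the outer unit normal, $\la=(\la_1,\dots,\la_n)$ is the vector of
principal curvatures, and $\sigma_k$ is the elementary symmetric polynomial of
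degree $k$. The equation is elliptic when $M$ is \emph{$k$-convex}, that is,
when $\la$ takes its values in the G\aa rding cone
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

The Minkowski problem, the prescription of Weingarten curvature and the
prescription of curvature measures all lead to \eqref{eq:main}. Curvature
estimates are classical for $k=1$ and for $k=n$ \cite{CNSI}. For intermediate
$k$ they were first proved for special right-hand sides: by Caffarelli,
Nirenberg and Spruck \cite{CNSIV} for $f=f(X)$, by Guan and Guan \cite{GG} for
convex solutions with $f=f(\nu)$, and by Guan, Li and Li \cite{GLL} for
curvature measures. The last paper raised the question for general $f(X,\nu)$.

Guan, Ren and Wang \cite{GRW} answered it for convex solutions and for $k=2$;
shorter proofs are due to Chu \cite{Chu} and to Spruck and Xiao \cite{SX},
respectively. Semi-convex solutions were studied by Lu \cite{Lu} and Zhang
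\cite{Zhang}. Assuming only $k$-convexity, Ren and Wang settled $k=n-1$
\cite{RWone} and $k=n-2$ \cite{RWtwo}, and Lu and Tsai \cite{LT} simplified
the first of these cases.

In 2026, Yan \cite{Yan} obtained the estimate for $n\le2k$, and Yang
\cite{Yang} independently obtained it for $n<2k$. Both authors estimate the
largest principal curvature, and both control the resulting quadratic form by
dividing $\Gamma_k$ into two regions. Yan uses an optimal constrained concavity
estimate in one region and G\aa rding-root coordinates in the other. Yang
constructs a hyperbolic polynomial from fractional-linear maps in one region,
and reduces the other to the concavity inequality of \cite{Zhang}. The purpose
of this paper is to give a simpler proof of their result, which we state as in
\cite{Yang}.

\begin{maintheorem}[Global curvature estimate]
Let $3\le k<n<2k$. Let $M\subset\R^{n+1}$ be a closed, strictly star-shaped,
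$k$-convex $C^4$ solution of \eqref{eq:main}, where $f$ is a positive $C^2$
function on an open neighborhood $U\subset\R^{n+1}\times\Sn$ of the unit normal
bundle of $M$. If
\[
 |X|\le R,\quad \ip X\nu\ge u_*>0,\quad 0<M_1\le f\le M_2,\quad
 \|f\|_{C^2(U)}\le L,
 \tag{0.2}\label{eq:data}
\]
then
\[
 \max_{M}\max_{1\le i\le n}|\la_i|\le C(n,k,R,u_*,M_1,M_2,L).
\]
\end{maintheorem}

Theorem~\ref{thm:curvature} below also allows $M$ to have boundary.

Our proof estimates the mean curvature $H=\sigma_1(\la)$, which dominates every
$|\la_i|$. Since $H$ is a $C^2$ function, multiple principal curvatures need no
attention. The third-order terms group into $n$ quadratic forms, one for each
principal direction $e_\ell$. To see that they are nonnegative, we write
\[
 \sigma_1(\la)=\frac{\sigma_k(\la)}{\sigma_{k-1}(\la\mid\ell)}
 +\frac{k-1}{k}\,\sigma_1(\la\mid\ell)
 +\frac1k\sum_{i\ne\ell}\la_i^2\,
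   \frac{\sigma_{k-2}(\la\mid i\ell)}{\sigma_{k-1}(\la\mid\ell)},
\]
where a bar indicates omitted components. Every summand is nonnegative on
$\Gamma_k$, whatever the signs of the $\la_i$. The Cauchy--Schwarz inequality
therefore distributes the bad term $(\nabla_\ell H)^2/H$ over the summands,
and each share is estimated in one line. The hypothesis $n<2k$ enters once, in
the form $\frac{n-1}{k-1}\le2$.

Several ingredients are borrowed. The use of a large power of the support
function in the test function comes from \cite{GRW}, and the lower-order terms
are handled as in \cite{GRW,Yang}. Estimating the logarithm of the trace by
Cauchy--Schwarz is the method of Aubin \cite{Aubin} and Yau \cite{Yau} for the
Monge--Amp\`ere equation. For $k=2$, our quadratic forms correspond to those
behind the trace Jacobi inequalities of Qiu \cite{Qiu} in dimension three and
of Shankar and Yuan \cite{SY} in dimension four; see Fan and Shankar \cite{FS}
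for hypersurfaces. The identity above is a rearrangement of the recursion with
which Marcus and Lopes \cite{ML} and Huisken and Sinestrari \cite{HS} proved
the concavity of $\sigma_k/\sigma_{k-1}$, and that concavity is also used in
\cite{Zhang,Yan}. What appears to be new is the nonnegativity of the forms for
general $k$ (Proposition~\ref{prop:key}) and its derivation from this identity.
We bypass the largest-eigenvalue inequalities of \cite{Yan,Yang,Zhang}, and do
not reprove them.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:max} reduces the
theorem to the quadratic forms, Section~\ref{sec:form} proves that they are
nonnegative, and Section~\ref{sec:end} concludes. Appendix~\ref{app:concave}
contains the short proof of a known concavity lemma. Appendix~\ref{app:end},
which is not needed for the theorem above, treats $n=2k$.

\section{Preliminaries}\label{sec:prelim}

We denote by $(\la\mid i)$ and $(\la\mid ij)$ the vectors obtained from $\la$
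by removing the indicated components. By convention $\sigma_0=1$, and
$\sigma_j=0$ if $j$ exceeds the number of variables. Put
\[
 F=\sigma_k(\la),\qquad
 F^i=\frac{\partial F}{\partial\la_i}=\sigma_{k-1}(\la\mid i),
 \qquad\text{so that}\qquad \sum_iF^i\la_i=kF.
\]
We use the following classical facts \cite{Garding,CNSIII,HS}. The cone
$\Gamma_k\subset\R^n$ is open, convex and symmetric, and $\log\sigma_k$ is
concave on it. If $k\ge2$ and $\la\in\Gamma_k$, then
$(\la\mid i)\in\Gamma_{k-1}\subset\R^{n-1}$. In particular, for such $\la$,
\begin{equation}\label{eq:positive}
 F^i>0,\qquad \sigma_1(\la\mid i)>0,\qquad \sigma_{k-2}(\la\mid ij)>0,\qquad
 |\la|^2=\sigma_1^2-2\sigma_2<\sigma_1^2 .
\end{equation}
The next lemma is a form of the quotient concavity in \cite{ML,HS}. It is
proved in Appendix~\ref{app:concave}.

\begin{lemma}\label{lem:w}
Let $1\le k\le n$. The functions $w_i=\sigma_k(\la)/\sigma_{k-1}(\la\mid i)$
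are positive and concave on $\Gamma_k\subset\R^n$, and
\[
 \sum_{i=1}^nw_i\le\frac nk\,\sigma_1(\la).
\]
\end{lemma}

For a symmetric matrix, $\sigma_k$ is the sum of the principal $k\times k$
minors. Hence, if $A$ is symmetric and $\xi=(A_{11},\dots,A_{nn})$, then
\begin{equation}\label{eq:matrix}
 \frac{d^2}{dt^2}\Big|_{t=0}\log\sigma_k(\operatorname{diag}\la+tA)
 =D^2\log\sigma_k(\la)[\xi,\xi]
  -\frac1F\sum_{i\ne j}\sigma_{k-2}(\la\mid ij)A_{ij}^2,
\end{equation}
where the sum is over ordered pairs.

Let $h$ be the second fundamental form of $M$, with
$D_{e_i}\nu=\sum_jh_{ij}e_j$ in an orthonormal frame. Let
$H=\operatorname{tr}h$ and $u=\ip X\nu$. Further subscripts denote covariant
derivatives, and $h_{ij\ell}$ is totally symmetric by the Codazzi equation. At
a point where $h_{ij}=\la_i\delta_{ij}$, the support function satisfies
\begin{equation}\label{eq:u}
 u_i=\la_i\ip X{e_i},\qquad
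 u_{ii}=\sum_\ell h_{ii\ell}\ip X{e_\ell}+\la_i-u\la_i^2,
\end{equation}
and Simons' identity reads
\begin{equation}\label{eq:simons}
 H_{ii}=\sum_\ell h_{ii\ell\ell}+|\la|^2\la_i-H\la_i^2 .
\end{equation}

\section{Curvature estimates}\label{sec:max}

\begin{theorem}\label{thm:curvature}
Let $2\le k\le n<2k$. Let $M\subset\R^{n+1}$ be a compact, strictly
star-shaped, $k$-convex $C^4$ solution of \eqref{eq:main}, with or without
boundary. Assume that $f\in C^2(U)$ for an open neighborhood $U$ of the unit
normal bundle of $M$, and that \eqref{eq:data} holds. Then
\[
 \max_M\max_i|\la_i|\le C\Bigl(1+\max_{\partial M}\max_i|\la_i|\Bigr),
 \qquad C=C(n,k,R,u_*,M_1,M_2,L),
\]
where a maximum over the empty boundary is read as zero.
\end{theorem}

\noindent\textit{Proof (reduction to quadratic forms).}
By \eqref{eq:positive} it is enough to bound $H$. Let $x_0$ be a maximum point
of
\[
 \phi=\log H-N\log u,
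\]
where $N\ge1$ will be chosen in Section~\ref{sec:end}. Suppose for now that
$x_0$ is an interior point and that $H(x_0)\ge1$. We compute at $x_0$, in an
orthonormal frame that diagonalizes $h$. The constants $C$ and $C_0$ depend
only on the data of the theorem, and not on $N$. Set $\Psi=\log f$,
$\psi(X)=\Psi(X,\nu(X))$, and
\[
 \cL=\frac1F\sum_iF^i\nabla_i\nabla_i,\qquad
 S=\frac1F\sum_iF^i\la_i^2,\qquad
 \xi^\ell=(h_{11\ell},\dots,h_{nn\ell}).
\]

Differentiate the equation $\log\sigma_k(h)=\psi$ twice in the direction
$e_\ell$, using \eqref{eq:matrix}, and sum over $\ell$. This gives
\[
 \frac1F\sum_{i,\ell}F^ih_{ii\ell\ell}
 =\Delta\psi-\sum_\ell D^2\log\sigma_k(\la)[\xi^\ell,\xi^\ell]
  +\frac1F\sum_\ell\sum_{i\ne j}\sigma_{k-2}(\la\mid ij)h_{ij\ell}^2 .
\]
All terms of the last sum are nonnegative. By the Codazzi equation, those with
$\ell\in\{i,j\}$ contribute
$\frac2F\sum_\ell\sum_{i\ne\ell}\sigma_{k-2}(\la\mid i\ell)h_{ii\ell}^2$.
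We therefore define, for $\xi\in\R^n$,
\begin{equation}\label{eq:Q}
 Q_\ell(\xi)=-D^2\log\sigma_k(\la)[\xi,\xi]
 +\frac2F\sum_{i\ne\ell}\sigma_{k-2}(\la\mid i\ell)\,\xi_i^2
 -\frac{F^\ell}{F}\,\frac{(\xi_1+\dots+\xi_n)^2}{\sigma_1(\la)} .
\end{equation}
The components of $\xi^\ell$ add up to $H_\ell$. Using \eqref{eq:simons} and
dropping the term $k|\la|^2/H\ge0$, we obtain
\begin{equation}\label{eq:LH}
 \cL\log H=\frac{\cL H}H-\sum_\ell\frac{F^\ell}F\frac{H_\ell^2}{H^2}
 \ge\frac1H\sum_\ell Q_\ell(\xi^\ell)+\frac{\Delta\psi}H-S .
\end{equation}
Since $\frac1F\sum_iF^ih_{ii\ell}=\psi_\ell$, \eqref{eq:u} gives
\begin{equation}\label{eq:Lu}
 \cL\log u\le\frac{\cL u}u
 =\frac1u\sum_\ell\psi_\ell\ip X{e_\ell}+\frac ku-S .
\end{equation}

It remains to estimate the derivatives of $\psi$. The chain rule and the
Codazzi equation give
\begin{align*}
 \psi_\ell&=d_X\Psi(e_\ell)+\la_\ell\,d_\nu\Psi(e_\ell),\\
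 \Delta\psi&=\sum_\ell H_\ell\,d_\nu\Psi(e_\ell)-H\,d_X\Psi(\nu)
 +\sum_\ell\bigl(d^2_{XX}\Psi+2\la_\ell\,d^2_{X\nu}\Psi
      +\la_\ell^2\,d^2_{\nu\nu}\Psi\bigr)(e_\ell,e_\ell),
\end{align*}
where derivatives in $\nu$ are covariant derivatives on $\Sn$. As $|\la|\le H$
and $H\ge1$, it follows that
$\Delta\psi\ge\sum_\ell H_\ell\,d_\nu\Psi(e_\ell)-CH^2$. The condition
$\nabla\phi=0$ says that $H_\ell/H=N\la_\ell\ip X{e_\ell}/u$. The terms
containing $d_\nu\Psi$ thus cancel in the following difference:
\begin{equation}\label{eq:psi}
 \frac{\Delta\psi}H-\frac Nu\sum_\ell\psi_\ell\ip X{e_\ell}
 \ge-CH-\frac Nu\sum_\ell d_X\Psi(e_\ell)\ip X{e_\ell}\ge-CH-CN .
\end{equation}
Inserting \eqref{eq:LH}--\eqref{eq:psi} into $\cL\phi\le0$, we arrive at
\begin{equation}\label{eq:reduction}
 \boxed{\;0\ge\frac1H\sum_{\ell=1}^nQ_\ell(\xi^\ell)+(N-1)S-C_0H-C_0N.\;}
\end{equation}
The proof resumes in Section~\ref{sec:end}, after we have shown that
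$Q_\ell\ge0$.

\section{The quadratic-form estimate}\label{sec:form}

\subsection{Statement and notation}

\begin{proposition}\label{prop:key}
Let $2\le k\le n<2k$ and $\la\in\Gamma_k$. Then $Q_\ell(\xi)\ge0$ for every
index $\ell$ and every $\xi\in\R^n$.
\end{proposition}

Fix $\ell$. In this section $i$ runs over the indices different from $\ell$.
Consider the following functions, which are positive on $\Gamma_k$ by
\eqref{eq:positive}:
\begin{equation}\label{eq:wsv}
 w=\frac{\sigma_k(\la)}{\sigma_{k-1}(\la\mid\ell)},\qquad
 s=\sigma_1(\la\mid\ell),\qquad
 v_i=\frac{\sigma_{k-1}(\la\mid\ell)}{\sigma_{k-2}(\la\mid i\ell)} .
\end{equation}
The $v_i$ are the functions of Lemma~\ref{lem:w} for the pair $(n-1,k-1)$,
evaluated at $(\la\mid\ell)$. Hence
\begin{equation}\label{eq:v}
 v_i\text{ is concave on }\Gamma_k,\qquad
 \sum_iv_i\le\frac{n-1}{k-1}\,s .
\end{equation}

\subsection{Splitting the trace}

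\begin{lemma}\label{lem:split}
For any $2\le k\le n$ and $\la\in\Gamma_k$,
\begin{equation}\label{eq:split}
 \sigma_1(\la)=w+\frac{k-1}k\,s+\frac1k\sum_i\frac{\la_i^2}{v_i}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sigma_k(\la\mid\ell)=F^\ell(w-\la_\ell)$ and
$\sigma_{k-1}(\la\mid i\ell)=F^\ell(1-\la_i/v_i)$. Euler's identity
$k\sigma_k(\la\mid\ell)=\sum_i\la_i\sigma_{k-1}(\la\mid i\ell)$ therefore reads
$k(w-\la_\ell)=s-\sum_i\la_i^2/v_i$. Now substitute $\la_\ell=\sigma_1(\la)-s$.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By continuity we may assume that no component of $\la$ vanishes. A prime
denotes the derivative at $t=0$ along the line $\la+t\xi$. For a positive
function $a$, put
\[
 \cD(a)=\frac{(a')^2}a-a''=-a\,(\log a)'' .
\]
Then $\cD(ca)=c\,\cD(a)$ for constants $c>0$. Moreover
$\cD(a+b)\le\cD(a)+\cD(b)$, because
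$(a'+b')^2/(a+b)\le(a')^2/a+(b')^2/b$. Multiplying \eqref{eq:Q} by
$w=F/F^\ell$ gives
\begin{equation}\label{eq:wQ}
 w\,Q_\ell(\xi)=-w\,(\log F)''+2E-\cD(\sigma_1),
 \qquad\text{where }E=\sum_i\frac{\xi_i^2}{v_i}.
\end{equation}

We apply $\cD$ to each summand of \eqref{eq:split}. Since
$\log F^\ell=\log\sigma_{k-1}(\la\mid\ell)$ is concave,
\begin{equation}\label{eq:Dw}
 \cD(w)=-w\,(\log F)''+w\,(\log F^\ell)''\le-w\,(\log F)'' .
\end{equation}
Since $s$ is linear, Cauchy--Schwarz, \eqref{eq:v} and $n\le2k-1$ give
\begin{equation}\label{eq:Ds}
 \cD(s)=\frac1s\Bigl(\sum_i\xi_i\Bigr)^2\le\frac Es\sum_iv_i
 \le\frac{n-1}{k-1}\,E\le2E .
\end{equation}
Since $v_i$ is positive and concave, $\log v_i$ is concave, and so
\begin{equation}\label{eq:Db}
 \cD\Bigl(\frac{\la_i^2}{v_i}\Bigr)
 =\frac{\la_i^2}{v_i}\Bigl(\frac{2\xi_i^2}{\la_i^2}+(\log v_i)''\Bigr)
 \le\frac{2\xi_i^2}{v_i}.
\end{equation}
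By \eqref{eq:split} and the subadditivity of $\cD$,
\[
 \cD(\sigma_1)\le-w\,(\log F)''+\frac{k-1}k\cdot2E+\frac1k\cdot2E
 =-w\,(\log F)''+2E .
\]
In view of \eqref{eq:wQ}, this says that $Q_\ell(\xi)\ge0$.
\end{proof}

\section{Completion of the estimate}\label{sec:end}

We return to the proof of Theorem~\ref{thm:curvature}. Since
$S=\sum_{i=1}^n\la_i^2/w_i$, Cauchy--Schwarz and Lemma~\ref{lem:w} give
\[
 H^2\le S\sum_{i=1}^nw_i\le\frac nk\,SH,
 \qquad\text{that is,}\qquad S\ge\frac kn\,H .
\]
Choose $N=1+\frac nk(C_0+1)$. If $x_0$ is an interior point with $H(x_0)\ge1$,
then \eqref{eq:reduction} and Proposition~\ref{prop:key} yield
$H(x_0)\le C_0N$. Otherwise $H(x_0)<1$ or $x_0\in\partial M$. Because
$\phi\le\phi(x_0)$ and $u_*\le u\le R$, we conclude that everywhere on $M$
\[
 \max_i|\la_i|\le H\le\Bigl(\frac R{u_*}\Bigr)^NH(x_0)
 \le\Bigl(\frac R{u_*}\Bigr)^N
 \max\Bigl\{1,\;C_0N,\;n\max_{\partial M}\max_i|\la_i|\Bigr\}.
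\]
This proves Theorem~\ref{thm:curvature}, and with it the theorem stated in the
introduction.\hfill$\square$

\appendix
\section{An auxiliary concavity fact}\label{app:concave}

The induction below is that of \cite{ML,HS}.

\begin{proof}[Proof of Lemma~\ref{lem:w}]
We argue by induction on $k$, for all $n\ge k$ at once. For $k=1$ we have
$w_\ell=\sigma_1$. Let $k\ge2$, fix $\ell$, and use the notation
\eqref{eq:wsv}, so that $w_\ell=w>0$. By the induction hypothesis, the $v_i$
are positive and concave on $\Gamma_k$. On the half-plane $y>0$, the function
$x^2/y$ is convex and is nonincreasing in $y$. Hence each $\la_i^2/v_i$ is
convex, and the algebraic identity \eqref{eq:split} shows that $w_\ell$ is
concave.

The sum $\sum_\ell w_\ell$ is concave and symmetric, so it does not decrease
when $\la$ is replaced by the average of its permutations. This average is
$\frac{\sigma_1}n(1,\dots,1)$, where each $w_\ell$ equals
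$\binom nk\binom{n-1}{k-1}^{-1}\frac{\sigma_1}n=\frac{\sigma_1}k$.
\end{proof}

\section{The endpoint \texorpdfstring{$n=2k$}{n=2k}}\label{app:end}

Treating the last two terms of \eqref{eq:split} together recovers the
remaining case of Yan's curvature estimate \cite{Yan}.

\begin{proposition}
Proposition~\ref{prop:key} and Theorem~\ref{thm:curvature} also hold for
$n=2k\ge4$.
\end{proposition}

\begin{proof}
The condition $n<2k$ was used only in \eqref{eq:Ds}. In the notation of
Section~\ref{sec:form}, put
\[
 b=\sum_i\frac{\la_i^2}{v_i},\qquad
 q=\frac{\sigma_k(\la\mid\ell)}{\sigma_{k-1}(\la\mid\ell)}=\frac{s-b}k,\qquad
 r=\frac{(k-1)s+b}k=s-q=b+(k-1)q .
\]
Then $\sigma_1=w+r$, and $r$ is positive and convex. By \eqref{eq:wQ} and
\eqref{eq:Dw}, it suffices to prove $\cD(r)\le2E$, that is,
\begin{equation}\label{eq:r}
 (r')^2\le r\,(2E+r'').
\end{equation}

Suppose first that $q\le0$, so that $s\le b$. Let
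$\eta_i=\xi_i-\la_iv_i'/v_i$. Differentiating, and using $v_i''\le0$, we find
\[
 kr'=\sum_i\frac{((k-1)v_i+\la_i)\,\xi_i+\la_i\eta_i}{v_i},\qquad
 kr''\ge2\sum_i\frac{\eta_i^2}{v_i}.
\]
Cauchy--Schwarz gives
\[
 (kr')^2\le\Bigl((k-1)^2\sum_iv_i+2(k-1)s+(k+1)b\Bigr)
 \Bigl(E+\frac1k\sum_i\frac{\eta_i^2}{v_i}\Bigr).
\]
By \eqref{eq:v}, the first factor is at most $(k-1)(2k+1)s+(k+1)b$, which is
at most $2k^2r$ because $s\le b$. The second factor is at most $E+r''/2$. This
proves \eqref{eq:r}.

Suppose now that $q>0$, and let
\[
 P=\sum_i\frac1{v_i}
 =(k+1)\,\frac{\sigma_{k-2}(\la\mid\ell)}{\sigma_{k-1}(\la\mid\ell)} .
\]
Newton's inequality in $2k-1$ variables,
$\sigma_k\sigma_{k-2}\le\frac{k-1}{k+1}\sigma_{k-1}^2$, gives $qP\le k-1$.
Euler's identity gives $\sum_i\la_i/v_i=k-1$, so $(k-1)^2\le bP$ by
Cauchy--Schwarz. Hence $q^2P\le b$. Since
$\partial q/\partial\la_i=1-(\la_i+q)/v_i$, we have
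$r'=\sum_i(\la_i+q)\xi_i/v_i$, and therefore
\[
 (r')^2\le\bigl(b+2(k-1)q+q^2P\bigr)E\le2rE .
\]
As $r''\ge0$, \eqref{eq:r} follows.
\end{proof}

\begin{remark}
Proposition~\ref{prop:key} fails for $n>2k$. Take $\ell=n$ and
$\xi=\la=(1,\dots,1,-t)$, and let $t\uparrow(n-k)/k$. Then $\la\in\Gamma_k$,
$F\to0$, and
\[
 F\,Q_n(\la)\longrightarrow(k-1)\binom{n-1}{k-1}\Bigl(2-\frac nk\Bigr)<0 .
\]
We make no claim about the curvature estimate in that range.
\end{remark}

\end{document}
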